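\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainresult}{Theorem}
\newtheorem*{halin}{Halin's Grid Theorem}
\newtheorem*{ramsey}{Ramsey's Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\let\phi=\varphi

\begin{document}

\title[A short proof of the ultra-fat half-grid theorem]{A short proof that one-ended, quasi-transitive graphs have ultra-fat half-grid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albrechtsen and Hamann proved that the half-grid is an ultra-fat minor, and hence an asymptotic and a diverging minor, of every one-ended, quasi-transitive, locally finite graph. We give a short proof that relies only on Ramsey's Theorem and K\H{o}nig's Lemma. In particular, it assumes no version of Halin's Grid Theorem.

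Along the way we reprove their coarse Halin Grid Theorem for locally finite graphs, with its optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Two rays in a graph are \emph{equivalent} if no finite set of vertices separates a tail of one from a tail of the other. The equivalence classes are the \emph{ends} of the graph. The \emph{half-grid} $HG$ has vertex set $\N^2$, with two vertices adjacent when they agree in one coordinate and differ by~$1$ in the other. Its columns are disjoint and equivalent rays, and Halin~\cite{Hal65} showed that such rays always give rise to a half-grid.

\begin{halin}
If some end of a graph contains infinitely many disjoint rays, then the graph has a half-grid minor.
\end{halin}

This theorem gives no control over distances. Coarse graph theory asks instead for \emph{$K$-fat} minors, in which non-incident branch sets and branch paths keep distance at least~$K$, and for \emph{asymptotic} minors, which can be realised $K$-fat for every~$K$. Georgakopoulos and Papasoglu \cite[Problem~7.3]{GP25} asked whether the half-grid is an asymptotic minor of the locally finite Cayley graphs of every one-ended, finitely generated group.

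Albrechtsen and Hamann answered this in a strong form. They found one model of the half-grid that is $K$-fat outside its $K\times K$ corner for all $K$ simultaneously, and called such a model \emph{ultra-fat}. Their result applies to all \emph{quasi-transitive} graphs, those whose automorphism group has finitely many orbits on the vertices.

\begin{mainresult}[{\cite[Theorem~1]{AH25}}]\label{main:QT}
Let $G$ be a one-ended, quasi-transitive, locally finite graph. Then the half-grid is an ultra-fat minor of~$G$. It is also an asymptotic minor and a diverging minor of~$G$.
\end{mainresult}

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{main:QT}. The same argument yields the coarse Halin Grid Theorem, which answers \cite[Problem~7.2]{GP25} for locally finite graphs. We write $\omega\cdot R$ for the graph consisting of countably infinitely many disjoint rays.

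\begin{mainresult}[{\cite[Theorem~4]{AH25}}]\label{main:Halin}
A one-ended, locally finite graph that has $\omega\cdot R$ as an asymptotic minor also has the half-grid as an asymptotic minor.
\end{mainresult}

We keep the plan of \cite{AH25}: find rays that are far apart, distinguishing whether or not some automorphism has an infinite orbit, and then join these rays up to form a grid. Each of the three resulting tasks is done by a simpler argument.

\begin{itemize}[leftmargin=2em]
\item \emph{Joining the rays.} In \cite{AH25}, a strengthening of Halin's Grid Theorem due to Kurkofka, Melcher and Pitz~\cite{KMP22} is applied in an auxiliary graph. The resulting hexagonal grid is then lifted, thinned out and contracted. We instead apply Ramsey's Theorem once, to triples of rays, and then write down a model of the half-grid explicitly.
\item \emph{Some automorphism has an infinite orbit.} Here \cite{AH25} starts from Halin's theorem on invariant double rays~\cite{Hal73}, shows that such a double ray is coarsely embedded, and studies `half-thick' components around it by a limit argument. We replace these steps by exhibiting a single finite edge cut.
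\item \emph{All automorphisms have finite orbits.} Here \cite{AH25} follows a vertex through the powers of an automorphism and accumulates distance estimates. We add two instances of the triangle inequality.
\end{itemize}

The coarse Halin Grid Theorem is also extended in \cite{AH25} to graphs that are not locally finite, under extra hypotheses, and this accounts for some of the work done there. Theorems~\ref{main:QT} and~\ref{main:Halin} do not need that extension, and we do not reprove it.

\subsection{More related work}

Besides the overall plan, we take three ideas from \cite{AH25}: looking for periodic rays in nested shells, using translates of one geodesic ray, and passing to a slanted copy of the half-grid to obtain ultra-fatness. No result of that paper is used.

Short proofs of Halin's original theorem are given in \cite{Die04,KMP22,Che25}. For uncountable families of rays, Pitz and Tietgen~\cite{PT26} find subfamilies in which any two rays can be linked while avoiding the others, in part by Hajnal's free set theorem. Our Lemma~\ref{lem:order} is a countable selection statement of a similar kind. The cut in Lemma~\ref{lem:nonelliptic} adapts the usual proof that a graph with a free, cocompact action of~$\Z$ has more than one end. The limit in Lemma~\ref{lem:elliptic} is the one that defines Busemann functions; see \cite[Lemma~3.1]{TY16} for a related link between these functions and elements of infinite order.

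Diverging grid minors were proposed by Georgakopoulos and Hamann~\cite{GH24}. When the cycle space is generated by cycles of bounded length, one even finds the grid on $\Z^2$ as an asymptotic and a diverging minor~\cite{AH26}.

\subsection{How this paper is organised}

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:Halin} we turn far-apart rays into a fat half-grid and prove Theorem~\ref{main:Halin}. In Section~\ref{sec:QT} we find such rays in quasi-transitive graphs and prove Theorem~\ref{main:QT}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{Die}, and $0\in\N$. We need the following case of the infinite Ramsey theorem~\cite{Ram30}.

\begin{ramsey}
If the $3$-element subsets of $\N$ are coloured with finitely many colours, then there is an infinite subset of $\N$ all of whose $3$-element subsets have the same colour.
\end{ramsey}

\subsection{Rays and distances}

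An \emph{$A$--$B$ path} has its first vertex and no other in~$A$, and its last vertex and no other in~$B$. For a vertex $v$ on a ray $S$, we write $Sv$ for the initial segment ending at $v$, and $vS$ for the tail starting at~$v$. Distance in the host graph $G$ is denoted by~$d$, and $B(X,r):=\{v: d(X,v)\le r\}$. A ray $x_0x_1\dots$ is \emph{geodesic} if $d(x_s,x_t)=|s-t|$ for all $s,t$.

We use three standard facts about a connected, locally finite graph~$G$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:ball} If $X$ is finite, then so is $B(X,r)$. Hence every ray has a tail that avoids $B(X,r)$.
\item\label{F:ray} If $G$ is infinite, then it contains a ray (K\H{o}nig's Lemma). Applying this to a breadth-first search tree gives a geodesic ray.
\item\label{F:cut} If $G$ is one-ended, then no finite edge cut has two infinite sides. Otherwise each side would induce finitely many components and so contain a ray, and these rays would be inequivalent.
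\end{enumerate}

\subsection{Fat, asymptotic and diverging minors}

A \emph{model} of a graph $H$ in $G$ consists of disjoint connected \emph{branch sets} $V_x\subseteq V(G)$ for $x\in V(H)$ and internally disjoint \emph{branch paths} $E_{xy}$ for $xy\in E(H)$, where $E_{xy}$ is a $V_x$--$V_y$ path that meets no other branch set. We call the branch sets and paths the \emph{pieces} of the model. Two pieces are \emph{incident} if they are of the form $V_x$ and $E_{xy}$. The \emph{submodel on} a set $A\subseteq V(H)$ consists of the pieces that represent $H[A]$.

A model is \emph{$K$-fat} if any two distinct, non-incident pieces have distance at least~$K$. If there is such a model, then $H$ is a \emph{$K$-fat minor} of~$G$. If there is one for every $K$, then $H$ is an \emph{asymptotic minor} of~$G$. A model \emph{diverges} if, whenever $x_n,y_n$ are vertices or edges of $H$ with $d_H(x_n,y_n)\to\infty$, the distance in $G$ between their pieces tends to infinity. In this case $H$ is a \emph{diverging minor} of~$G$.

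\subsection{Ultra-fat half-grid minors}

A model of $HG$ is \emph{ultra-fat} if, for every $K\in\N$, its submodel on $\{(a,b):\max\{a,b\}\ge K\}$ is $K$-fat. If $G$ contains such a model, then $HG$ is an \emph{ultra-fat minor} of~$G$. The following is observed in \cite[Section~2]{AH25}; we include a proof.

\begin{prop}\label{prop:consequences}
If a locally finite graph $G$ contains an ultra-fat model of $HG$ with finite branch sets, then $HG$ is an asymptotic minor and a diverging minor of~$G$.
\end{prop}

\begin{proof}
Fix $K$. The submodel on $\{(a,b):a\ge K\}$ is a $K$-fat model of a copy of $HG$. Moreover, all but finitely many pieces belong to the $K$-fat submodel on $\{(a,b):\max\{a,b\}\ge K\}$. By \ref{F:ball}, each remaining piece is within distance $K$ of only finitely many pieces. So, apart from finitely many pairs, two pieces at distance less than $K$ are equal or incident. The vertices or edges that such pairs represent thus have bounded distance in $HG$. As $K$ was arbitrary, the model diverges.
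\end{proof}

\section{Proof of the coarse Halin Grid Theorem}\label{sec:Halin}

In this section we prove the following form of \cite[Theorem~3.1]{AH25}. The bound $2K-1$ cannot be lowered \cite[Example~4.2]{AH25}.

\begin{thm}\label{thm:Halin}
Let $R_0,R_1,\dots$ be equivalent rays in a locally finite graph~$G$.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{itm:fat} If $K\ge1$ and $d(R_m,R_n)\ge 2K-1$ for all $m<n$, then $HG$ is a $K$-fat minor of~$G$.
\item\label{itm:ultra} If $d(R_m,R_n)\ge n$ for all $m<n$, then $G$ contains an ultra-fat model of $HG$ with finite branch sets.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:Halin} given Theorem~\ref{thm:Halin}]
Let $K\ge1$, and take a $(2K-1)$-fat model of $\omega\cdot R$. The pieces representing any one component of $\omega\cdot R$ form an infinite connected subgraph, which contains a ray by~\ref{F:ray}. These rays are pairwise at least $2K-1$ apart, and they are equivalent because the graph has only one end. Now apply~\ref{itm:fat}.
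\end{proof}

We treat both parts of Theorem~\ref{thm:Halin} at once. For the next two lemmas, let $G$ be connected and locally finite, let $1\le K_0\le K_1\le\dots$ be integers, and let $R_0,R_1,\dots$ be equivalent rays such that
\begin{equation}\label{eq:tubes}
\text{the sets } W_a:=B(R_a,K_a-1),\ a\in\N, \text{ are pairwise disjoint.}
\end{equation}

The first lemma selects the columns of the grid. A path between two consecutive columns will only be required to stay away from finitely many other columns, since later columns can start further out.

\begin{lem}\label{lem:order}
There is a subsequence $S_0,S_1,\dots$ of $R_0,R_1,\dots$ with the following property. For all $i,t\in\N$ and every finite $F\subseteq V(G)$, some $S_i$--$S_{i+1}$ path avoids $F$ and has distance at least $K_\ell$ from $S_\ell$ for every $\ell\le t$ with $\ell\notin\{i,i+1\}$.
\end{lem}

\begin{proof}
Fix a vertex $o$. For every $n\in\N$ we define a tree $T_n$ that records one way of connecting $R_0,\dots,R_n$ outside $B(o,n)$. For each $a\le n$, choose a tail $R'_a$ of $R_a$ such that the connected set $W'_a:=B(R'_a,K_a-1)$ avoids $B(o,n)$. The set
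\[
F_n:=B(o,n)\cup\bigcup_{a\le n}(W_a\sm W'_a)
\]
is finite, and by \eqref{eq:tubes} it misses $W'_0,\dots,W'_n$. As the rays are equivalent, these sets lie in one component of $G-F_n$. In that component, contract each $W'_a$ to a vertex named~$a$, and let $T_n$ be any tree in the resulting graph that contains $0,\dots,n$.

Call a triple $a<b<c$ with $c\le n$ \emph{red} in $T_n$ if $a$ lies on the $b$--$c$ path of $T_n$, \emph{blue} if $c$ lies on the $a$--$b$ path, and \emph{green} otherwise. There are only countably many triples, so a diagonal argument gives an infinite set $N\subseteq\N$ such that each triple has the same colour in $T_n$ for all large $n\in N$. Assign this colour to the triple. By Ramsey's Theorem there are $a_0<a_1<\dots$ all of whose triples have one colour.

This colour is not red. Otherwise, in some $T_n$, all triples from $a_0,a_1,a_2,a_3$ are red. Then $a_0$ lies on both the $a_1$--$a_2$ path and the $a_1$--$a_3$ path. So $a_2$ and $a_3$ lie in the same component of $T_n-a_1$, and the triple $a_1,a_2,a_3$ is not red after all. The same argument with the four vertices in reverse order excludes blue. Hence the colour is green.

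Put $S_i:=R_{a_i}$, and let $i,t,F$ be given. Choose $n\in N$ so large that $F\subseteq B(o,n)$ and that $\{a_i,a_{i+1},a_\ell\}$ is green in $T_n$ for all $\ell\le t$ with $\ell\notin\{i,i+1\}$. Each such $a_\ell$ is the least or the greatest element of its triple, so the $a_i$--$a_{i+1}$ path in $T_n$ avoids it. Undoing the contractions turns this path into a connected subgraph of $G-F_n$ that meets $S_i$ and $S_{i+1}$ and avoids each such $W_{a_\ell}$. As $K_{a_\ell}\ge K_\ell$, any $S_i$--$S_{i+1}$ path in this subgraph is as required.
\end{proof}

We now build the grid in steps $t=0,1,2,\dots$, keeping each step far from all earlier ones.

\begin{lem}\label{lem:grid}
There is a model of $HG$ in $G$ with finite branch sets whose submodel on $\{(i,j):i\ge k\}$ is $K_k$-fat for every $k\in\N$.
\end{lem}

\begin{proof}
Take $S_0,S_1,\dots$ from Lemma~\ref{lem:order}, and let $\tau(i,j):=2^{i+1}3^{j+1}$. Start with $X_0:=\emptyset$. In step~$t$, given a finite set $X_t\subseteq V(G)$, do the following.
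\begin{itemize}[leftmargin=2em]
\item For each $\ell\le t$, choose a vertex $s_\ell^t$ on $S_\ell$ such that the tail $s_\ell^tS_\ell$ avoids $B(X_t,K_t)$.
\item If $t=\tau(i,j)$ for some $(i,j)$, choose an $S_i$--$S_{i+1}$ path $P_t$ that avoids $B(X_t,K_t)$ and has distance at least $K_\ell$ from $S_\ell$ for all $\ell\le t$ with $\ell\notin\{i,i+1\}$.
\item Obtain $X_{t+1}$ from $X_t$ by adding the vertices of all the segments $S_\ell s_\ell^t$ and of $P_t$, if defined.
\end{itemize}
Then $s_i^i,s_i^{i+1},\dots$ are distinct and appear on $S_i$ in this order. For $i\le p<q$, let $S_i[p,q]$ be the subpath of $S_i$ from $s_i^p$ to $s_i^q$. We call the interval $[p,q]$ its \emph{period}, and give $P_t$ the period $[t,t]$. By construction,
\begin{equation}\label{eq:period}
\text{a path with period $[p,q]$ avoids $B(X_p,K_p)$ and lies in $X_{q+1}$.}
\end{equation}

For $(i,j)\in\N^2$ and $t:=\tau(i,j)$, define
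\[
V_{(i,j)}:=V\bigl(S_i[\tfrac t2-1,\,t+1]\bigr),\qquad
E_{(i,j)(i,j+1)}:=S_i[t+1,\,\tfrac{3t}2-1],\qquad
E_{(i,j)(i+1,j)}:=P_t .
\]
These are well defined since $t/2-1\ge i$ and $t\ge6$. As $\tau(i,j+1)=3t$, the pieces of column $i$ follow one another along $S_i$, with consecutive periods of positive length. The endvertices of $P_t$ lie in $S_i[t-1,t+1]$ and $S_{i+1}[t-1,t+1]$, because $P_t$ avoids $X_t$ and lies in $X_{t+1}$. As $\tau(i+1,j)=2t$, the periods of both $V_{(i,j)}$ and $V_{(i+1,j)}$ contain $[t-1,t+1]$. Thus $P_t$ is a $V_{(i,j)}$--$V_{(i+1,j)}$ path.

Let $Y,Z$ be distinct, non-incident pieces of the submodel on $\{(i,j):i\ge k\}$. We show that $d(Y,Z)\ge K_k$. For $k=0$ this also proves that we have defined a model.

Both periods start at $k$ or later, so if they are disjoint we are done by \eqref{eq:period}. Suppose they intersect. Then $Y$ and $Z$ do not lie on the same ray $S_i$, and they are not both of the form $P_t$. If they lie on two different rays, we are done by \eqref{eq:tubes}. So we may assume that $Y=P_t$ with $t=\tau(i,j)$, that $Z$ lies on $S_\ell$ with $\ell\ge k$, and that $t$ belongs to the period of~$Z$. The last condition implies $\ell\le t$. It also implies $\ell\notin\{i,i+1\}$, since the only pieces on $S_i$ and $S_{i+1}$ whose period contains $t$ are the branch sets incident with $P_t$. Hence $d(Y,Z)\ge K_\ell\ge K_k$ by the choice of $P_t$.
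\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Halin}]
Passing to the component that contains the rays, we may assume that $G$ is connected. For \ref{itm:fat}, apply Lemma~\ref{lem:grid} with $K_i:=K$ for all~$i$.

For \ref{itm:ultra}, note that $d(R_{2i},R_{2j})\ge 2j>i+j$ for $i<j$. So the rays $R_0,R_2,R_4,\dots$ satisfy \eqref{eq:tubes} with $K_i:=i+1$. Take the model from Lemma~\ref{lem:grid}. For $(a,b)\in\N^2$ and $m:=2a+b$, define
\begin{gather*}
V'_{(a,b)}:=V_{(m,b)}\cup V\bigl(E_{(m,b)(m+1,b)}\bigr)\cup V_{(m+1,b)},\\
E'_{(a,b)(a+1,b)}:=E_{(m+1,b)(m+2,b)},\qquad
E'_{(a,b)(a,b+1)}:=E_{(m+1,b)(m+1,b+1)};
\end{gather*}
see Figure~\ref{fig:slant}. This is again a model of $HG$ with finite branch sets. If two new pieces are distinct and non-incident, then every old piece in one is distinct from, and not incident with, every old piece in the other. Since $m\ge\max\{a,b\}$, the new submodel on $\{(a,b):\max\{a,b\}\ge K\}$ uses only pieces of the old submodel on $\{(i,j):i\ge K\}$. It is therefore $(K+1)$-fat, and the new model is ultra-fat.
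\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[lightgray] (0,0) grid (9.4,3.4);
\foreach \b in {0,1,2,3} {\draw (\b,\b) -- (9.4,\b);}
\foreach \m/\b in {0/0,2/0,4/0,6/0,8/0,1/1,3/1,5/1,7/1,2/2,4/2,6/2,8/2}
  {\draw[line width=3pt,line cap=round] (\m,\b) -- (\m+1,\b);
   \draw (\m+1,\b) -- (\m+1,\b+1);}
\foreach \m in {3,5,7}
  {\draw[line width=3pt,line cap=round] (\m,3) -- (\m+1,3);
   \draw (\m+1,3) -- (\m+1,3.4);}
\foreach \b in {1,3} {\draw[line width=3pt,line cap=round] (9,\b) -- (9.4,\b);}
\end{tikzpicture}
\caption{Contracting the thick edges in the black subgraph gives a half-grid that meets each original column in a finite set.}
\label{fig:slant}
\end{figure}

\section{Ultra-fat half-grids in one-ended, quasi-transitive graphs}\label{sec:QT}

By Theorem~\ref{thm:Halin}~\ref{itm:ultra}, it remains to find rays $R_0,R_1,\dots$ with
\begin{equation}\label{eq:far}
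d(R_m,R_n)\ge n\quad\text{for all } m<n.
\end{equation}
An \emph{orbit} of an automorphism $\phi$ is a set $\{\phi^n(v):n\in\Z\}$, where $v$ is a vertex. In both cases below, we keep rays apart by measuring their distance from such an orbit.

\subsection{Some automorphism has an infinite orbit}

\begin{lem}\label{lem:nonelliptic}
Let $G$ be a connected, one-ended, locally finite graph with an automorphism $\phi$ that has an infinite orbit. Then $G$ contains rays satisfying \eqref{eq:far}.
\end{lem}

\begin{proof}
Let $O$ be an infinite orbit of $\phi$, and let $o\in O$. Every other orbit $O'$ is infinite too, because $O\subseteq B(O',d(O',o))$. It suffices to find, for every $K\in\N$, a ray on which $d(O,\cdot)$ is bounded and greater than~$K$. Indeed, we can then choose $R_n$ recursively, with $K$ exceeding by $n$ all values of $d(O,\cdot)$ on the earlier rays.

The set $U:=B(O,K)$ is invariant under $\phi$, so $\phi$ permutes the components of $G-U$. We claim that $\phi^k(C)=C$ for some component $C$ and some $k\neq0$. Suppose not, and partition $V(G)$ into the singletons of $U$ and the vertex sets of the components of $G-U$. Then no $\phi^k$ with $k\ne0$ maps a class to itself. Choose one class from each $\langle\phi\rangle$-orbit of classes, and let $f(v)$ be the unique $n\in\Z$ such that $\phi^{-n}(v)$ lies in a chosen class. The function $f$ is constant on classes, and $f(\phi(v))=f(v)+1$.

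Both $\{v:f(v)<0\}$ and $\{v:f(v)\ge0\}$ are infinite. An edge between these sets has an endvertex in $U$, so it is $\phi^n(uv)$ for some $n$ and one of the finitely many edges $uv$ with $u\in B(o,K)$. For each such $uv$, there are only finitely many $n$ for which exactly one of $f(u)+n$ and $f(v)+n$ is negative. So the cut is finite. This contradicts \ref{F:cut} and proves the claim.

Now let $P$ be a path in $C$ from some vertex $v$ to $\phi^k(v)$. Then $\bigcup_{n\in\N}\phi^{kn}(P)$ is an infinite connected subgraph of $C$, on which $d(O,\cdot)$ takes only the values that it takes on~$P$. By \ref{F:ray} it contains a ray, which is as required.
\end{proof}

\subsection{All automorphisms have finite orbits}

\begin{lem}\label{lem:elliptic}
Let $G$ be an infinite, connected, quasi-transitive, locally finite graph in which every orbit of every automorphism is finite. Then $G$ contains rays satisfying \eqref{eq:far}.
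\end{lem}

\begin{proof}
Let $x_0x_1\dots$ be a geodesic ray. By quasi-transitivity there are a vertex $o$, indices $t_0<t_1<\dots$ with $t_n-t_{n-1}\ge2n$, and automorphisms $\psi_n$ with $\psi_n(x_{t_n})=o$. Put $y^n_s:=\psi_n(x_s)$, and let $Q_n$ be the geodesic ray $y^n_0y^n_1\dots$. Then $d(o,y_s^n)=s-t_n$ for all $s\ge t_n$.

Fix $m<n$, and let $O$ be a (finite) orbit of $\phi:=\psi_n\psi_m^{-1}$. As $\phi$ preserves $O$ and maps $y^m_s$ to $y^n_s$, we may define
\[
h(s):=d(O,y_s^m)=d(O,y_s^n).
\]
The integers $h(s)-s$ are non-increasing in $s$. They are bounded below by $-\max_{z\in O}d(z,y^m_0)$, since $Q_m$ is geodesic. So they are eventually constant. For all large enough $s$ and $s'$, measuring distances first from $O$ and then from $o$ gives
\begin{align*}
d(y^m_s,y^n_{s'})&\ge h(s')-h(s)=s'-s,\\
d(y^m_s,y^n_{s'})&\ge d(o,y^m_s)-d(o,y^n_{s'})=s-s'+t_n-t_m .
\end{align*}
Adding these yields $d(y^m_s,y^n_{s'})\ge(t_n-t_m)/2\ge n$.

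Thus $Q_m$ and $Q_n$ have tails at distance at least $n$. The rest of $Q_m$ is finite, so by \ref{F:ball} some tail of $Q_n$ has distance at least $n$ from all of $Q_m$. Let $R_n$ be a tail of $Q_n$ that has this property for every $m<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:QT}}

\begin{proof}[Proof of Theorem~\ref{main:QT}]
Being one-ended and locally finite, $G$ has exactly one infinite component. All automorphisms preserve this component, so it is quasi-transitive, and we may assume that $G$ is connected. Lemma~\ref{lem:nonelliptic} or Lemma~\ref{lem:elliptic} gives rays satisfying \eqref{eq:far}, and these are equivalent because $G$ has only one end. By Theorem~\ref{thm:Halin}~\ref{itm:ultra}, $G$ contains an ultra-fat model of the half-grid with finite branch sets. By Proposition~\ref{prop:consequences}, the half-grid is also an asymptotic minor and a diverging minor of~$G$.
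\end{proof}

\end{document}
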